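# A short proof that no half-bubble has Morse index two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shuli Chen compared the Morse index of an embedded free boundary minimal surface in a half-space of $\mathbb R^3$ with the index of its double, and deduced that the former is never two. The deduction uses the Chodosh–Maximo theorem that no complete embedded minimal surface has index two or three, and hence Costa's classification of three-ended minimal tori. We prove both of Chen's theorems directly on the conformal compactification. The tools are the variational principle, Riemann–Roch, the parity of the number of ends, and Schoen's characterization of the catenoid.

## 1. Introduction

A *bubble* is a complete, connected, properly embedded minimal surface in $\mathbb R^3$ of finite total curvature. A *half-bubble* $\Sigma$ is a surface with the same properties that lies in a closed half-space, has nonempty boundary $\partial\Sigma=\Sigma\cap\Pi$ on the bounding plane $\Pi$, and meets $\Pi$ orthogonally. By Schwarz reflection, $\Sigma$ and its mirror image form a bubble $X$, the *double* of $\Sigma$. We call $\Sigma$ a half-plane or a half-catenoid if $X$ is a plane or a catenoid.

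Let $N$ be the Gauss map. For $S=\Sigma$ or $S=X$, the index $\operatorname{ind}(S)$ is the largest dimension of a subspace of $C_c^\infty(S)$ on which
$$\int_S\big(|\nabla u|^2-|\nabla N|^2u^2\big)$$
is negative definite. No condition is imposed along $\partial\Sigma$.

**Theorem 1** (Chen [3, Theorem 1.1]). *Let $\Sigma$ be a half-bubble that is neither a half-plane nor a half-catenoid, and let $X$ be its double. Then*
$$\operatorname{ind}(\Sigma)\le \operatorname{ind}(X)\le 2\operatorname{ind}(\Sigma)-1 .$$
*If all ends of $X$ are orthogonal to $\Pi$, then*
$$\operatorname{ind}(\Sigma)+1\le \operatorname{ind}(X)\le 2\operatorname{ind}(\Sigma)-2 .$$

**Theorem 2** (Chen [3, Theorem 1.2]). *No half-bubble has index two.*

### Previous work

Ambrozio, Buzano, Carlotto and Sharp [1] classified the half-bubbles of index at most one and asked whether index two occurs. Chen proves Theorem 1 using Tran's index formula involving the Dirichlet-to-Neumann map [18]. Theorem 2 then follows from the results of Chodosh and Maximo [6, 7] that no bubble has index two or three. Their exclusion of index three rests on:

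1. the inequality $3\operatorname{ind}(X)\ge 2g+4r-5$ for a bubble of genus $g$ with $r$ ends, proved by constructing eigenfunctions in a weighted $L^2$ space on the noncompact surface [7, §§3–5];
2. Schoen's theorem on bubbles with two ends [17];
3. the López–Ros classification in genus zero [13];
4. Costa's classification of embedded minimal tori with three ends [8];
5. an index estimate for the resulting Hoffman–Meeks family.

Chen shortened step 5, and Matinpour [19] has since computed the index of that family. Free boundary analogues of step 1 appear in [4, 5]. However, [4] assumes noncompact boundary, and the bound in [5] that counts ends requires the supporting surface to have positive mean curvature somewhere. I know of no earlier proof of Theorem 2 other than Chen's.

### What is new

The statements are Chen's. The proof is simplified in three ways.

- **Steps 3, 4 and 5 are eliminated.** If $X$ has an odd number of ends, the reflection fixes one of them, and Theorem 1 already excludes index two. So the hard case of three ends needs no classification.
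- **Step 1 becomes a short computation on a closed surface.** We use the test functions of Ros [16], built from the same 1-forms as in [7]. We observe that these functions extend smoothly across the ends, which makes the weighted theory unnecessary.
- **Tran's theorem is replaced by a one-paragraph argument.** This argument is of a standard type, combining the variational principle with unique continuation; compare [2].

No index estimate is quoted. Besides textbook material, we use only the following two classical results, both of which the earlier proof also uses.

**(A) Structure of bubbles** (Osserman [15], Jorge–Meeks [12]; see [11, §2]). *A bubble $X$ is two-sided and conformal to $M\setminus P$, where $M$ is a compact Riemann surface of genus $g$ and $P$ is a set of $r\ge1$ points, the ends. The Gauss map extends to a real-analytic map $N\colon M\to S^2$, whose values on $P$ agree up to sign. If $x$ is the position vector, the $\mathbb C^3$-valued form $x_z\,dz$ is holomorphic and nowhere zero on $X$, and has a pole of order exactly two at each end.*

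**(B)** (Schoen [17]). *A bubble with exactly two ends is a catenoid.*

## 2. Passing to the closed surface

This reduction goes back to Fischer-Colbrie [10]; see also [14, 1, 3].

Take $\Pi=\{x_1=0\}$, and let $R$ be the reflection in $\Pi$. It induces an anticonformal involution $\sigma$ of $M$ that permutes $P$. We have
$$N\circ\sigma=RN, \tag{1}$$
because both sides are unit normals at the reflected point and they agree on $\partial\Sigma$. The closure $\Omega$ of $\Sigma$ in $M$ is a connected smooth domain bounded by the fixed curves of $\sigma$, and $M=\Omega\cup\sigma\Omega$.

Fix a smooth $\sigma$-invariant conformal metric on $M$, and put
$$L=-\Delta-|\nabla N|^2,\qquad Q(u)=\int_M\big(|\nabla u|^2-|\nabla N|^2u^2\big).$$
In a holomorphic coordinate, $L$ is a negative function times
$$\partial_z\partial_{\bar z}+\rho,\qquad \rho=|N_z|^2 .$$
Solutions of $Lu=0$, called *Jacobi fields*, are therefore real-analytic. The normal component of any Killing field of $\mathbb R^3$ is a Jacobi field on $X$. In particular,
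$$N_{z\bar z}=-\rho N. \tag{2}$$

Since $L$ commutes with $\sigma$, it has an orthonormal basis of eigenfunctions, each of which is even or odd. Let $i_+$ and $i_-$ be the numbers of even and of odd basis elements with negative eigenvalue. Let $n_-$ be the dimension of the space of odd Jacobi fields on $M$. Then
$$\operatorname{ind}(\Sigma)=i_+,\qquad \operatorname{ind}(X)=i_++i_- . \tag{3}$$
Indeed, $Q$ is conformally invariant, and reflection identifies $H^1(\Omega)$ with the even part of $H^1(M)$. Moreover, smooth functions vanishing near $P$ are dense in both $H^1(\Omega)$ and $H^1(M)$, because points on a surface have zero capacity.

Let $F$ be the span of the eigenfunctions with negative eigenvalue. Expansion in eigenfunctions gives:

> $(*)$ If $u\in H^1(M)$ is $L^2$-orthogonal to $F$, then $Q(u)\ge0$, and equality implies $Lu=0$.

## 3. Proof of Theorem 1

**Lemma 3.** $i_+\ge i_-+n_-$.

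*Proof.* Let $E$ be the span of the odd eigenfunctions with eigenvalue $\le0$, so that $\dim E=i_-+n_-$. Each $u\in E$ vanishes on $\partial\Omega$. Hence the function $u^*$ equal to $u$ on $\Omega$ and to $-u$ on $\sigma\Omega$ is Lipschitz and even, and $Q(u^*)=Q(u)\le0$.

Suppose $\dim E>i_+$. Then for some nonzero $u\in E$, the function $u^*$ is orthogonal to the even part of $F$. Being even, it is orthogonal to all of $F$. By $(*)$, $Q(u^*)=0$ and $Lu^*=0$. Thus $Q(u)=0$, which for $u\in E$ forces $Lu=0$. The Jacobi fields $u$ and $u^*$ agree on $\Omega$, so by analyticity they agree on $M$. Then $u$ is both even and odd, so $u=0$, a contradiction. ∎

By (3) and Lemma 3,
$$\operatorname{ind}(\Sigma)+i_-=\operatorname{ind}(X)\le 2\operatorname{ind}(\Sigma)-n_- . \tag{4}$$
It remains to exhibit odd Jacobi fields. We use the same ones as [3]; the second comes from [14].

First note that no nonzero infinitesimal translation or rotation is everywhere tangent to $X$. Otherwise $X$ would be invariant under its flow, and so would be a minimal cylinder over a curve or a minimal surface of revolution. It would then be a plane or a catenoid, which is excluded.

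In particular the Jacobi field $N_1$ is nonzero, and it is odd by (1). So $n_-\ge1$, and (4) gives the first assertion.

Now suppose the ends are orthogonal to $\Pi$, that is, their limiting normals are parallel to $\Pi$. After a rotation about the $x_1$-axis, $N=\pm e_3$ on $P$. Rotation about the $x_3$-axis gives the odd Jacobi field
$$\varphi=x_1N_2-x_2N_1$$
on $X$. In a coordinate $z$ centred at an end, (A) gives $x=O(|z|^{-1})$ and $N_1,N_2=O(|z|)$. So $\varphi$ is bounded, and its singularities at $P$ are removable.

A nontrivial combination $aN_1+b\varphi$ is the normal component of $(a-bx_2,\,bx_1,\,0)$. This field is an infinitesimal translation if $b=0$ and an infinitesimal rotation otherwise, so the combination is nonzero. Hence $n_-\ge2$.

The odd eigenfunctions on $M$ correspond to the Dirichlet eigenfunctions of $L$ on the connected domain $\Omega$. The lowest Dirichlet eigenvalue is simple, while $0$ is a multiple eigenvalue. So the lowest one is negative, that is, $i_-\ge1$. Now (4) gives the second assertion. ∎

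## 4. Many ends force large index

**Lemma 4** (the inequality of [7, Corollary 1.2]). *A non-flat bubble $X$ of genus $g$ with $r$ ends satisfies*
$$3\operatorname{ind}(X)\ge 2g+4r-5 .$$

*Proof.* The symmetry plays no role here. Let $H$ be the space of meromorphic 1-forms on $M$ with at most double poles on $P$ and no other poles. By Riemann–Roch,
$$\dim_{\mathbb R}H=2(g+2r-1).$$

*Test functions.* Write $\Phi=x_z$, and extend the dot product complex-bilinearly. Then $\Phi\cdot\Phi=0$ and $\Phi\cdot N=0$. For $\omega=f\,dz\in H$ define
$$V=\operatorname{Re}\frac{f\,\overline\Phi}{|\Phi|^2}.$$
This expression is unchanged when $f$ and $\Phi$ are multiplied by the same nonzero complex factor. It is therefore independent of the coordinate. At an end, multiply both by $z^2$. They become holomorphic, and $z^2\Phi$ does not vanish, by (A). So **$V$ is a smooth map from the closed surface $M$ to $\mathbb R^3$.** Clearly $V\cdot N=0$.

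*The equation for $V$.* Let $q=N\cdot\Phi_z$ be the coefficient of the Hopf differential. It is holomorphic, and its zeros are isolated because $X$ is not flat. Differentiating $N\cdot N=1$ and $N\cdot\overline\Phi=N\cdot\Phi=0$ gives
$$N_z\cdot N=0,\qquad N_z\cdot\overline\Phi=0,\qquad N_z\cdot\Phi=-q .$$
Since $N,\Phi,\overline\Phi$ form a basis of $\mathbb C^3$, it follows that $N_z=-q\,\overline\Phi/|\Phi|^2$. Thus, on the dense open set $X'\subset X$ where $q\neq0$,
$$V=\operatorname{Re}(\xi N_z),\qquad\text{where } \xi=-f/q \text{ is holomorphic.}$$
By (2), $(\xi N_z)_{\bar z}=-\xi\rho N$. Differentiating in $z$ and taking real parts, we get
$$V_{z\bar z}+\rho V=-\operatorname{Re}\big((\xi\rho)_z\big)\,N . \tag{5}$$
Hence $V\cdot LV=0$ on $X'$, and by continuity on $M$. Integration over $M$ gives
$$Q(V_1)+Q(V_2)+Q(V_3)=0. \tag{6}$$

*Counting.* Let $K\subset H$ be the real subspace of forms for which $V_1,V_2,V_3$ are all orthogonal to $F$. Its codimension is at most $3\dim F=3\operatorname{ind}(X)$. For $\omega\in K$, (6) and $(*)$ give $LV=0$. So $\operatorname{Re}\big((\xi\rho)_z\big)=0$ by (5).

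Fix a coordinate disc $D\subset X'$. There $\rho>0$, and the Lie derivative of the metric $\rho|dz|^2$ along the real vector field $\xi\partial_z+\bar\xi\partial_{\bar z}$ equals
$$2\operatorname{Re}\big((\xi\rho)_z\big)\,|dz|^2 .$$
So for $\omega\in K$ this vector field is Killing. It determines $\omega=-q\xi\,dz$ on $D$, and hence on $M$. The Killing fields of a connected surface form a space of dimension at most three, so $\dim_{\mathbb R}K\le3$. Therefore
$$2(g+2r-1)\le 3\operatorname{ind}(X)+3 .\qquad ∎$$

## 5. Proof of Theorem 2

Suppose that $\operatorname{ind}(\Sigma)=2$. Then $\operatorname{ind}(X)\ge2$ by (3). A plane has index zero. A catenoid has index one, because its Gauss map identifies $Q$ with the quadratic form of $-\Delta-2$ on the round sphere. So $X$ is neither, and Theorem 1 applies. By (B), $r\ne2$. Thus $r\ge4$ or $r$ is odd.

If $r\ge4$, Lemma 4 gives $3\operatorname{ind}(X)\ge11$. But the first part of Theorem 1 gives $\operatorname{ind}(X)\le3$, a contradiction.

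If $r$ is odd, the involution $\sigma$ fixes some $p\in P$. By (1), $N(p)=RN(p)$, so $N(p)$ is parallel to $\Pi$. All the limiting normals equal $\pm N(p)$, so all ends are orthogonal to $\Pi$. The second part of Theorem 1 gives $3\le\operatorname{ind}(X)\le2$, again a contradiction. ∎
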